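\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}

\title{The constant of interpolation to any prescribed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that explicit $n$-fold sums determine the constant of interpolation for
$H^\infty$ up to a factor $1+\frac{3\log n}{2n}+O(\frac1n)$, uniformly over all
sequences, and that this rate is optimal. The upper bound is realized by an
explicit interpolation formula. We also add a remainder term of optimal order
to the inequality of Nicolau, Ortega-Cerd\`a and Seip, and find the best
constant in their estimate for Jones' original formula.
\end{abstract}
\maketitle

Let $Z=(z_j)$, $z_j=x_j+iy_j$, be a finite or infinite sequence of distinct
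points in the upper half-plane. Its constant of interpolation $M(Z)$ is the
least $C$ such that any values $w_j$ with $|w_j|\le1$ are taken at the points
$z_j$ by a function of norm at most $C$ in $H^\infty$. Write $B_j$ for the
Blaschke product with zeros $Z\setminus\{z_j\}$, and put
\[
a_j=\frac1{|B_j(z_j)|},\qquad
\gamma_{jl}=\frac{4y_jy_l}{|z_j-\overline{z_l}|^2},
\]
so that $a_j^{-2}=\prod_{l\ne j}(1-\gamma_{jl})$. Carleson \cite{Car58} proved
that $M(Z)$ is finite precisely when the $a_j$ are bounded. We assume this
throughout.

P.~Beurling (see \cite{Car63}) showed that the interpolation can be done by a
linear operator of norm $M(Z)$, defined through an extremal problem. Jones
\cite{Jon83} gave an explicit operator, which Nicolau, Ortega-Cerd\`a and Seip
\cite{NOS04} optimized as follows. Let $g$ be analytic with $g(i)=1$ and
$(z+i)^{-2}g\in H^1$, let $u$ be the Poisson integral of $|g|$, and set
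\[
c_J(Z,g)=\sup_l\sum_{y_j\le y_l}a_j\,u\Bigl(\frac{z_l-x_j}{y_j}\Bigr),
\qquad c_J(Z)=\inf_g c_J(Z,g).
\]
Their main theorem is the inequality
\begin{equation}\label{nos}
M(Z)\le e\,c_J(Z),
\end{equation}
in which $e$ cannot be lowered. Jones' own choice $g(z)=-4/(z+i)^2$ gives
\[
c_{HJ}(Z)=\sup_l\sum_{y_j\le y_l}a_j\gamma_{jl}\Bigl(1+\frac{y_j}{y_l}\Bigr),
\]
and the best $k$ for which $M(Z)\le k\,c_{HJ}(Z)$ was placed in \cite{NOS04}
between $\pi/\log4$ and $e$.

For Havin's characteristic $c_H(Z)=\sup_l\sum_ja_j\gamma_{jl}$, from the first
appendix of \cite{Koo98}, inequality \eqref{nos} yields
$c_H(Z)\le M(Z)\le2e\,c_H(Z)$; see also \cite{PTW07}. Wulan and Xu
\cite[Theorem 1.1]{WX26} have recently proved that $e$ is the best constant in
the reproducing kernel form of Carleson's embedding theorem. This narrows the
interval to
\begin{equation}\label{wx}
c_H(Z)\le M(Z)\le e\,c_H(Z).
\end{equation}

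Our first aim is to remove the factor $e$ common to these results. Havin's
characteristic is the first member of the sequence
\[
c_n(Z)=\sup_{j_0}\Biggl(\sum_{j_1,\dots,j_n}a_{j_1}\cdots a_{j_n}
\prod_{\nu=0}^n\frac{2iy_{j_\nu}}{z_{j_{\nu+1}}-\overline{z_{j_\nu}}}
\Biggr)^{1/n},\qquad j_{n+1}=j_0,
\]
where an infinite sum is the limit of the sums over $j_1,\dots,j_n\le N$. We
prove in Theorem~\ref{main} that
\[
c_n(Z)\le M(Z)\le(100\,n^{3/2})^{1/n}c_n(Z),
\]
that the exponent $3/2$ is optimal, and that an explicit operator meets the
upper bound. It is elementary that $c_n(Z)\to M(Z)$ for each $Z$; the point is
that the rate does not depend on $Z$. Theorem~\ref{res} gives a related family
of bounds which is sharp over the whole range of its parameter. Our second aim,
reached in Theorem~\ref{jones}, is to improve \eqref{nos} itself for every
value of $c_J(Z)$, and to show that the best $k$ above is $e$.

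We start with the interpolation formula. Give $H^2$ the norm of $L^2(\R)$ and
let $k_j(z)=i\sqrt{y_j/\pi}/(z-\overline{z_j})$ be the normalized reproducing
kernel at $z_j$. Then $\ip f{k_j}=\sqrt{4\pi y_j}\,f(z_j)$ and
$|\ip{k_j}{k_l}|^2=\gamma_{jl}$, while $P_j=|k_j|^2$ is the Poisson kernel for
$z_j$ on $\R$. By the classical duality argument (see \cite{Koo98,NOS04}),
$M(Z)$ is the supremum of $4\pi\sum_ja_jy_j|h(z_j)|$ over the unit ball of
$H^1$. We may take $h$ outer, hence a square, so
\[
M(Z)=\|T\|,\qquad\text{where}\quad Tf=\sum_ja_j\ip f{k_j}k_j .
\]
Expanding $T^n$ gives $c_n(Z)^n=\sup_j\ip{T^nk_j}{k_j}$. Thus the sums defining
$c_n(Z)$ are positive, and $c_n(Z)\le M(Z)$.

For $\lambda>M(Z)$, put
\[
R_j=(1-T/\lambda)^{-1}k_j=\sum_{n\ge0}\lambda^{-n}T^nk_j,\qquad R=R_1 .
\]
The function $R$ is the unique minimizer in $H^2$ of
\[
\|f\|^2-\lambda^{-1}\ip{Tf}f-2\re\ip f{k_1}.
\]
Replacing $f$ by its outer factor, chosen positive at $z_1$, does not increase
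this expression. Hence $R$ is outer. Since $R=k_1+TR/\lambda$, we have for
$\phi\in H^\infty$
\[
\int_\R\phi|R|^2=\ip{\phi R}{R}
=\phi(z_1)\ip R{k_1}+\frac1\lambda\sum_ja_j|\ip R{k_j}|^2\phi(z_j).
\]
Here $\ip R{k_1}>0$. A real integrable function annihilating $H^\infty$ is
zero, so
\begin{equation}\label{balayage}
|R|^2=\ip R{k_1}P_1+\frac1\lambda\sum_ja_j|\ip R{k_j}|^2P_j
\end{equation}
almost everywhere on $\R$. The functions
\begin{equation}\label{formula}
f_j(z)=\frac{B_j(z)}{B_j(z_j)}\Bigl(\frac{2iy_j}{z-\overline{z_j}}\Bigr)^2
\frac{R(z_j)^2}{R(z)^2}
\end{equation}
belong to the Smirnov class and have modulus $a_j|\ip R{k_j}|^2P_j/|R|^2$ on
$\R$. By \eqref{balayage}, $\sum_j|f_j|\le\lambda$ on $\R$, and therefore in
the half-plane. So $(w_j)\mapsto\sum_jw_jf_j$ is an interpolation operator of
norm at most $\lambda$. Formula \eqref{formula} has the shape of Beurling's,
with the square of a Neumann series in place of his extremal function. To use
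it, we need a number $\lambda$ known to lie just above $M(Z)$.

To find one, we consider for a while finitely many points and
\emph{arbitrary} positive weights $a=(a_j)$. Let $\Omega$ be the compact set of
pairs $(j,b)$, where $j$ is an index and $0\le b_l\le a_l$ for all $l$. Define
$T_b$ as $T$ was defined, but with the weights $b$. For $0\le s<1/\|T\|$, set
\[
\mu_n(j,b)=\ip{T_b^nk_j}{k_j},\qquad
F_s(j,b)=\sum_{n\ge0}\mu_n(j,b)s^n=\ip{(1-sT_b)^{-1}k_j}{k_j}.
\]
Expansion in principal minors and Cauchy's determinant formula give
\[
\Delta(b):=\det(1-sT_b)=\sum_{V}\ \prod_{j\in V}(-sb_j)
\prod_{\substack{j,l\in V\\ j<l}}(1-\gamma_{jl}),
\]
the sum being over all sets of indices. This is the partition function of a
repulsive lattice gas \cite{SS05}, a fact used by Wulan and Xu in their proof
of the embedding theorem. We need a version of the recursion for the density of
such a gas; compare Michelen and Perkins \cite[Theorem 8]{MP23}.

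Let $b^{j,t}$ have the entries $(1-t\gamma_{jl})b_l$. Since $\gamma_{jj}=1$,
the expansion shows that $\partial\Delta/\partial b_j=-s\Delta(b^{j,1})$. On
the other hand, differentiating the determinant gives
$\partial\log\Delta/\partial b_j=-sF_s(j,b)$. Hence
$F_s(j,b)=\Delta(b^{j,1})/\Delta(b)$. Integrating the derivative of
$\log\Delta(b^{j,t})$ with respect to $t$, we obtain
\begin{equation}\label{recursion}
\log F_s=s\,\K F_s,\qquad
\K\phi(j,b)=\int_0^1\sum_l\gamma_{jl}b_l\,\phi(l,b^{j,t})\,dt .
\end{equation}
The operator $\K$ is positive on $C(\Omega)$ and does not depend on $s$.

Three consequences of \eqref{recursion} are familiar from the theory of cluster
expansions \cite{Gro62,Pen63,KP86}.

(i) The Taylor coefficients of $F_s$ and $\log F_s$ are polynomials in $b$ with
nonnegative coefficients. This follows by induction, since $\K$ preserves the
class of such polynomials. In particular, they are largest when $b=a$. If the
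sum defining $T$ is infinite and we truncate it, keeping the weights, then
these coefficients and the norm increase to those of $T$. The estimates below
therefore pass to infinite sequences.

(ii) Let $c=\max_j\sum_l\gamma_{jl}a_l$, so that $\K1\le c$, and let $\tau$ be
the power series solving $\tau(z)=ze^{\tau(z)}$. By the same induction, the
coefficients of $\log F_s$ and $F_s$ are at most those of $\tau(cs)$ and
$e^{\tau(cs)}$. Since $e^{\tau(z)}=\sum(n+1)^{n-1}z^n/n!$, we get
\begin{equation}\label{tree}
c_n(Z)^n\le\frac{(n+1)^{n-1}}{n!}\,c_H(Z)^n .
\end{equation}

(iii) If $s>0$ and some continuous $\Phi\ge1$ satisfies $s\K\Phi\le\log\Phi$,
then $s\|T\|<1$. Indeed, the partial sums $G_n$ of $\sum\mu_ns^n$ satisfy
$G_{n+1}\le\exp(s\K G_n)$, so they never exceed $\Phi$. It remains to note that
an eigenvector for $\|T\|$ is not orthogonal to all the $k_j$.

Taking $\Phi=e$ in (iii) gives \eqref{wx}. For the next characteristic, scale
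the weights so that $\max\mu_2=3/2$, and take $\Phi=e(2+\mu_1)/3$. By
\eqref{recursion}, $\K1=\mu_1$ and $\K\mu_1=\mu_2-\mu_1^2/2$. Thus
\[
e^{-1}\K\Phi\le\frac12+\frac{2\mu_1}3-\frac{\mu_1^2}6
\le1+\log\frac{2+\mu_1}3=\log\Phi,
\]
because the difference in the second inequality is a convex function of
$\mu_1\ge0$ with a double zero at $1$. Hence
\begin{equation}\label{two}
M(Z)\le e\sqrt{2/3}\;c_2(Z).
\end{equation}

For large $n$ we study \eqref{recursion} near its singularity. Scale the
weights so that $\|T\|=1$, fix $s=e^{-\theta}$ with $\theta>0$, and put
\[
X=X_s=\frac1{F_s}\sum_{\nu\ge0}(\nu+1)\mu_\nu s^\nu,\qquad
Y=\frac1{F_s}\sum_{\nu\ge0}(\nu+1)^2\mu_\nu s^\nu .
\]
Let $\chi(d)=-d-\log(1-d)$. We claim that for all real $C_0,C_1,C_2$,
\begin{equation}\label{key}
\inf_{\Omega}\ \inf_{0<d<1}\
\bigl\{C_0(\chi(d)-\theta)+C_1(1-dX)+C_2(X^2-dY)\bigr\}\le0 .
\end{equation}

To prove this, apply $s\,\partial/\partial s$ once and twice to
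\eqref{recursion}:
\[
\K(sF_sX)=X-1,\qquad \K(sF_sY)=Y-X^2 .
\]
For $s<r<1$, introduce the positive operator $\A\phi=\K(rF_r\phi)$ and the
functions $w=sF_s/(rF_r)$ and $d=1-w$, which take values in $(0,1)$. Then
$\A1=\log F_r$ and $\A w=\log F_s$, and we find that
\begin{align*}
(1-\A)(-d)&=\chi(d)-\log(r/s), & (1-\A)(wX)&=1-dX,\\
(1-\A)(wY)&=X^2-dY, & (1-\A)X_r&=1 .
\end{align*}
Suppose \eqref{key} fails. Then there is $\varepsilon>0$ such that
$\phi=-C_0d+C_1wX+C_2wY$ satisfies $(1-\A)\phi\ge\varepsilon$ for all $r$ close
to $1$. Let $m$ be the minimum of $\phi/X_r$ on $\Omega$. At a point where it
is attained,
\[
\varepsilon\le\phi-\A\phi\le mX_r-m\A X_r=m .
\]
So $\varepsilon X_r\le\phi$ on $\Omega$, and $\phi$ is bounded independently of
$r$. Since $X_r=1+r\,\partial_r\log F_r$, it follows that $F_r$ stays bounded
as $r\to1$. This contradicts $\|T\|=1$ and proves \eqref{key}.

Now let $n\ge2$ and $\eta=\max\mu_n$. As $0\le T_b\le1$, we have
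$\mu_\nu\le\eta$ for $\nu\ge n$. The terms of $Y-nX$ with $\nu<n$ are
nonpositive, and $F_s\ge1$. Hence
\[
Y-nX\le\eta\sum_{\nu\ge0}(\nu+1)\nu s^\nu=\frac{2\eta s}{(1-s)^3}
\le\frac{2\eta e^{\theta/2}}{\theta^3}=:\beta .
\]
Choose $\theta=1/(4n)$ and $(C_0,C_1,C_2)=(10n^2,3n,1)$. Since
$\chi(d)\ge d^2/2$, the expression in braces in \eqref{key} is at least
\[
(X-2nd)^2+n^2d^2-\beta d+\frac n2\ge\frac n2-\frac{\beta^2}{4n^2}.
\]
Therefore $\sqrt2\,n^{3/2}\le\beta\le128e^{1/16}n^3\eta$, which gives
$97n^{3/2}\eta\ge1$. In view of (i), this says that
\[
M(Z)^n\le97\,n^{3/2}c_n(Z)^n .
\]
Together with \eqref{wx} and \eqref{two}, this establishes all the upper bounds
in our first theorem.

\begin{thm}\label{main}
For every interpolating sequence $Z$ and every $n\ge1$,
\[
c_n(Z)\le M(Z)<\lambda_n:=(100\,n^{3/2})^{1/n}c_n(Z),
\]
and \eqref{formula} with $\lambda=\lambda_n$ gives a linear interpolation
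operator of norm at most $\lambda_n$. The least number $A_n$ such that
$M(Z)\le A_nc_n(Z)$ for all $Z$ satisfies
\[
\frac{\sqrt{2\pi}}e\,n^{3/2}\le\frac{e^n\,n!}{(n+1)^{n-1}}\le A_n^n
\le100\,n^{3/2},
\]
so that $A_n=1+\frac{3\log n}{2n}+O(\frac1n)$. Moreover, $A_1=e$ and
$A_2=e\sqrt{2/3}=2.2194\ldots$
\end{thm}

The leftmost inequality is Stirling's, and the lower bound for $A_n$ will come
from the example that closes the paper. We do not know whether that bound is
the exact value of $A_n$ when $n\ge3$.

If we test $T$ on the functions $R_j$ rather than on the kernels, then
\eqref{key} loses nothing. For $\lambda>M(Z)$, define
\[
q=q_\lambda(Z)=\sup_j\frac{\ip{TR_j}{R_j}}{\|R_j\|^2}.
\]
Return to the finite case with $\|T\|=1$, and take $s=1/\lambda$. Then
\[
\frac1{X(j,a)}=\frac{\ip{R_j}{k_j}}{\|R_j\|^2}
=1-\frac{\ip{TR_j}{R_j}}{\lambda\|R_j\|^2}.
\]
Since $X=1+s\,\partial_s\log F_s$, (i) shows that $\max_\Omega X=1/d_0$, where
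$d_0=1-q/\lambda$. With $(C_0,C_1,C_2)=(1,d_0\chi'(d_0),0)$, the expression in
braces in \eqref{key} is at least
\[
\chi(d)+\chi'(d_0)(d_0-d)-\theta\ge\chi(d_0)-\theta,
\]
by convexity. So $\chi(d_0)\le\theta$, which means that
$\|T\|\le qe^{1-q/\lambda}$.

This bound is at most $\lambda$. If $\lambda>ec$, with $c$ as in (ii), then
(ii) gives $X\le1/(1-\tau(c/\lambda))$. Thus $q/\lambda\le\tau(c/\lambda)<1$,
and so $qe^{1-q/\lambda}\le ec$. Passing to infinite sequences by (i), we
obtain the inequalities of the next theorem.

\begin{thm}\label{res}
If $\lambda>M(Z)$ and $q=q_\lambda(Z)$, then
\[
q\le M(Z)\le q\,e^{1-q/\lambda}\le\min\{\lambda,\ e\,c_H(Z)\}.
\]
The middle inequality is sharp over the whole range: for each $t\in(0,1)$ there
are $Z$ and $\lambda$ for which $q/\lambda$ and $M(Z)/q$ are arbitrarily close
to $t$ and $e^{1-t}$, respectively.
\end{thm}

Sharpness is again left to the example.

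We come back to \eqref{nos}. Fix $g$, and write $M=M(Z)$, $c=c_J(Z,g)$ and
$\ell=\log c$. We shall bound $M$ by an increasing function of $c$. By a normal
family argument, $M$ is the supremum of the constants of the finite subsets of
$Z$, and passing to a subset does not increase $c$. So we may assume that $Z$
consists of $N$ points, with $y_1\ge\dots\ge y_N$.

Let $f$ be a unit vector maximizing $\ip{Tf}f$, so that $Tf=Mf$. We may take
$f$ outer. The numbers $m_j=a_j|\ip f{k_j}|^2/M$ are positive and sum to $1$.
Put
\[
S_j=\sum_{l\le j}m_lP_l,\qquad
\Psi_j=\int_\R P_j\log\frac{S_j}{m_jP_j},\qquad
E_j=\frac1{m_j}\int_\R S_{j-1}\log\frac{S_j}{S_{j-1}},
\]
with $S_0=0$ and $E_1=0$. Let $L$, $\Psi$ and $E$ be the averages of the
nonnegative numbers $\log a_j$, $\Psi_j$ and $E_j$ with the weights $m_j$. The
proof of \eqref{balayage} gives $|f|^2=S_N$. Since $f/k_j$ is outer,
\[
\log M=\log a_j+\int_\R P_j\log\frac{S_N}{m_jP_j}.
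\]
Averaging over $j$ and summing by parts, we get
\begin{equation}\label{entropy}
\log M=L+\Psi+E .
\end{equation}

Set $g_j(x)=g((x-x_j)/y_j)$ and $Q_j=m_j^{-1}\int|g_j|S_j$. Averaging the sums
that define $c$ with the weights $m_l$ gives $c\ge\sum_jm_ja_jQ_j$. Also
$Q_j\ge e^{\Psi_j}$, by Jensen's inequality and because
$\int P_j\log|g_j|\ge0$. Another use of Jensen's inequality gives
\begin{equation}\label{jensen}
\Psi\le\sum_jm_j\log Q_j\le\ell-L .
\end{equation}
We now estimate $M/c$ in three ways. Write $\rho=ce^{-L}$.

The first estimate refines the Riemann sum argument of \cite{NOS04}. For
$p,v>0$ and $S\ge0$,
\[
p\log\frac{p+S}p+S\log\frac{p+S}S\le-p\log(1-e^{-v})+Sv
\le-p\log v+(S+p)v-\frac{pv}2 .
\]
Indeed, the left side is the infimum over $v$ of the middle expression, and
$1-e^{-v}\ge ve^{-v/2}$. Take $p=m_jP_j$, $S=S_{j-1}$ and $v=|g_j|/Q_j$, and
integrate:
\[
\Psi_j+E_j\le\log Q_j+1-\frac{u(i)}{2Q_j}.
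\]
The right side is concave and increasing as a function of $\log Q_j$. So
\eqref{entropy} and \eqref{jensen} give
\begin{equation}\label{first}
\log\frac Mc\le1-\frac{u(i)}{2\rho}.
\end{equation}

The second estimate is effective when $\rho$ is large. Let $t=1/(1+2L)$, and
apply (iii) to the weights $a_j'=t\exp(-t(1+2\log a_j))$, with $s=1$ and
$\Phi(j,b)=t/a_j'$. The hypothesis holds because
$\sum_l\gamma_{jl}\le1+2\log a_j$. We conclude that
\[
M\sum_jm_j\frac{a_j'}{a_j}=\sum_ja_j'|\ip f{k_j}|^2\le1 .
\]
Jensen's inequality yields $M\le e^{L+1}(1+2L)$, and hence
\begin{equation}\label{second}
\log\frac Mc\le1+\log\frac{1+2L}\rho\le\frac{1+2\ell-2\log\rho}\rho .
\end{equation}

The third estimate is for $c$ near $1$. Fix $j\ge2$, and for $0<r\le1$ put
\[
\omega_r=\frac{rm_jP_j}{rm_jP_j+S_{j-1}},\qquad
\sigma=\sigma(r)=2\log a_j-\int_\R P_j\log\omega_r .
\]
Let $h$ be the product of $B_j$ and an outer function, chosen so that
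$|h|^2=\omega_r$ on $\R$ and $h(z_j)=e^{-\sigma/2}$. As $h$ vanishes at the
other points of $Z$,
\[
\int_\R P_j\frac{h^2}{|h|^2}=\int_\R h^2\Bigl(P_j+\frac{S_{j-1}}{rm_j}\Bigr)
=e^{-\sigma}.
\]
By the Cauchy--Schwarz inequality,
\[
e^{-\sigma}=\Bigl(\int_\R P_j\re h\Bigr)^2
\le\int_\R P_j\frac{(\re h)^2}{|h|^2}\int_\R P_j\omega_r
=\frac{1+e^{-\sigma}}2\int_\R P_j\omega_r .
\]
Thus $-r\sigma'(r)=\int P_j(1-\omega_r)\le\tanh(\sigma/2)$, so
$r\sinh^2(\sigma(r)/2)$ is nondecreasing. With $\alpha=\sinh(\sigma(1)/2)$, it
follows that
\[
E_j=\int_0^1\!\!\int_\R P_j(1-\omega_r)\,dx\,dr
\le\int_0^1\frac{\alpha\,dr}{\sqrt{r+\alpha^2}}=1-e^{-\sigma(1)}
=1-\frac{e^{-\Psi_j}}{a_j^2}.
\]
The resulting bound is trivial for $j=1$. Averaging, and using \eqref{entropy}
and \eqref{jensen}, we get
\begin{equation}\label{third}
\log\frac Mc\le E\le1-e^{-\Psi-2L}\le1-e^{-2\ell}.
\end{equation}

We always have $u(i)\ge1$, while $u(i)=2$ for Jones' choice of $g$. Put
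$\kappa=4$ in general and $\kappa=2$ for Jones' choice, and let
$\rho_0=2\ell+2/\kappa$. If $\rho\le\rho_0$, then \eqref{first} gives
\begin{equation}\label{goal}
\log\frac Mc\le\frac{2\ell}{\rho_0}=1-\frac1{1+\kappa\ell}.
\end{equation}
If $\rho>\rho_0\ge\sqrt e$, then \eqref{goal} follows from \eqref{second}. The
condition $\rho_0\ge\sqrt e$ holds for $\kappa=2$, since then $c\ge2$. It also
holds for $\kappa=4$ when $\ell\ge3/5$. In the remaining case
$0\le\ell\le3/5$, we have $e^{2\ell}\le1+4\ell$ by convexity, and \eqref{goal}
follows from \eqref{third}. Taking the infimum over $g$, we arrive at the two
inequalities of our last theorem.

\begin{thm}\label{jones}
For every interpolating sequence $Z$,
\begin{align*}
M(Z)&\le c_J(Z)\exp\Bigl(1-\frac1{1+4\log c_J(Z)}\Bigr),\\
M(Z)&\le c_{HJ}(Z)\exp\Bigl(1-\frac1{1+2\log c_{HJ}(Z)}\Bigr).
\end{align*}
In neither inequality can the coefficient of the logarithm be taken smaller
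than $2$. In particular, the best constant in $M(Z)\le k\,c_{HJ}(Z)$ is $k=e$.
Moreover, for every $c>1$ there is a sequence with $c_J(Z)\le c$ and
\[
M(Z)\ge c\exp\Bigl(1-\frac1{1+\log c}\Bigr).
\]
\end{thm}

Thus the factor $e$ in \eqref{nos} can be approached only logarithmically in
$c_J(Z)$, and it may be replaced by a factor tending to $1$ as $c_J(Z)\to1$.
The best coefficient in the first inequality lies in $[2,4]$; we have not
determined it.

All the lower bounds claimed above come from one family of sequences. It is
built on nested, finely distributed sets, like the extremal measures in
\cite[Section 3.3]{WX26}, where the idea is credited to Os\k{e}kowski. Here,
however, the weights are dictated by the points.
\vspace{.2cm}

\textbf{An example}. Fix $p>1$ and put $\Lambda=(p-1)^2/p$. Let $N$ be a large
integer and $\varepsilon=\Lambda/(4\pi N)$. Divide $[0,1]$ into $N^2$ equal
cells, and select in each cell the concentric interval of relative length
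$1-1/N$. Repeat this in each selected interval, indefinitely. An interval $I$
and all its descendants then have total length $N|I|$. Let $Z_N$ consist of the
points
\[
z_I=x_I+i\varepsilon|I|,
\]
where $I$ runs over the selected intervals and $x_I$ is the midpoint of $I$.
The estimates that follow refer to $N\to\infty$ with $p$ fixed, and are uniform
over the points of $Z_N$.

Fix a selected interval $J$, and translate and dilate so that $x_J=0$ and
$|J|=1$. Then $\gamma_{IJ}=4\varepsilon^2|I|/|z_I+i\varepsilon|^2$. The selected
intervals in one cell of $J$ have total length $(N-1)N^{-2}$. For these
intervals and for $x$ in that cell,
$|z_I+i\varepsilon|=(1+O(1/N))|x+i\varepsilon|$. Hence
\[
\sum_{I\subset J,\ I\ne J}\gamma_{IJ}
=(1+o(1))\,4\varepsilon^2N\int_{-1/2}^{1/2}\frac{dx}{x^2+\varepsilon^2}
=\Lambda+o(1),
\]
and each term is at most $4N^{-2}$.

The other intervals contribute $O(1/N)$ in all. Indeed, the $l$th interval of
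length $1$ on either side of $J$, together with its descendants, contributes at
most $4\varepsilon^2N/(l-\frac12)^2$. The intervals of an earlier generation
have a common length $D\ge N^2$, and their midpoints are at least $D$ apart.
They contribute at most
$8/D+8\varepsilon^2D^{-1}\sum_{l\ge1}l^{-2}$, and these bounds sum to
$O(N^{-2})$.

Consequently $\gamma_*:=\sup_{I\ne J}\gamma_{IJ}\to0$ and
$a_J\to e^{\Lambda/2}$. So $Z_N$ is interpolating, and
\begin{equation}\label{chars}
c_H(Z_N)\to(1+\Lambda)e^{\Lambda/2},\qquad
c_{HJ}(Z_N)\to(2+\Lambda)e^{\Lambda/2}.
\end{equation}
To estimate $c_J(Z_N)$, take $g(z)=-(1+v)^2/(z+iv)^2$ with $v=(p+1)/(p-1)$.
Then
\[
u(x+iy)=\frac{(1+v)^2}{v}\,\frac{y+v}{x^2+(y+v)^2}.
\]
For the descendants $I$ of $J$, the ratio of $u((z_J-x_I)/y_I)$ to
$\gamma_{IJ}$ tends to $(1+v)^2/(4v)$. For all $I$ with $y_I\le y_J$, it is
bounded. Therefore
\begin{equation}\label{cj}
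c_J(Z_N,g)\to\Bigl(\frac{1+v}v+\frac{(1+v)^2}{4v}\Lambda\Bigr)e^{\Lambda/2}
=p\,e^{\Lambda/2}.
\end{equation}

We next show that
\begin{equation}\label{lower}
\liminf_{N\to\infty}M(Z_N)\ge p\,e^{\Lambda/2}e^{1-1/p}.
\end{equation}
Let $1/s$ exceed the left side, and pass to a subsequence along which
$sM(Z_N)$ stays below a number less than $1$. The operators $W=(1-sT)^{-1}$ are
then uniformly bounded. Index the points by integers again and put
$\xi_j=sa_j\ip{Wk_j}{k_j}$. The operator $T_{a^{j,t}}$ differs from
$T-ta_j\ip{\cdot}{k_j}k_j$ by at most $\gamma_*\|T\|$ in norm. The formula for
the inverse of a rank one perturbation therefore gives
\[
F_s(l,a^{j,t})=\ip{Wk_l}{k_l}-\frac{tsa_j}{1+t\xi_j}|\ip{Wk_j}{k_l}|^2+o(1).
\]
Insert this into \eqref{recursion}, which holds for infinite sequences by (i)
and monotone convergence. The term $l=j$ contributes
\[
\int_0^1\frac{\xi_j\,dt}{1+t\xi_j}+o(1)=\log(1+\xi_j)+o(1).
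\]
In the other terms the rank one correction is negligible, because
\[
\sum_{l\ne j}\gamma_{jl}a_l|\ip{Wk_j}{k_l}|^2\le\gamma_*\|T\|\,\|W\|^2 .
\]
Since $F_s(j,a)=\xi_j/(sa_j)$, we are left with
\[
\log\frac1{sa_j}=\log\Bigl(1+\frac1{\xi_j}\Bigr)
+\sum_{l\ne j}\gamma_{jl}\xi_l+o(1).
\]
The numbers $\xi_l$ are uniformly bounded and at least $s$. Letting $\xi_j$
approach $\xi=\inf_l\xi_l$, we find that
\[
\log\frac1s\ge\frac\Lambda2+\log\Bigl(1+\frac1\xi\Bigr)+\Lambda\xi+o(1).
\]
The minimum of $\log(1+1/\xi)+\Lambda\xi$ over $\xi>0$ is $\log p+1-1/p$,
attained at $\xi=1/(p-1)$. This proves \eqref{lower}.

Since $\Lambda=p-2+1/p$, \eqref{chars} and \eqref{lower} show that
$M(Z_N)/c_H(Z_N)$ is as close to $e$ as we please when first $p$ and then $N$
is taken large. By \eqref{tree}, this gives $A_n^n\ge e^nn!/(n+1)^{n-1}$, which
matches \eqref{wx} and \eqref{two} for $n=1,2$. Theorem~\ref{main} is proved.

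For the same sequences and $0<t<1$, choose $\lambda$ so that
$M(Z_N)/\lambda=te^{1-t}$. The inequalities of Theorem~\ref{res} force
$(q/\lambda)e^{1-q/\lambda}\to te^{1-t}$. Hence $q/\lambda\to t$ and
$M(Z_N)/q\to e^{1-t}$, as that theorem asserts.

It remains to complete Theorem~\ref{jones}. The limit
$c=(p+1/p)e^{\Lambda/2}$ of $c_{HJ}(Z_N)$ satisfies
\[
\liminf_{N\to\infty}\log\frac{M(Z_N)}c\ge1-\frac1p-\frac1{p^2},
\]
and $(\log c)/p\to1/2$ as $p\to\infty$. This gives $k=e$ and excludes any
coefficient below $2$ in the second inequality. Since $c_J\le c_{HJ}$, it does
so in the first as well. Finally, $pe^{\Lambda/2}$ increases from $1$ to
$\infty$ with $p$, and
\[
1+\log(pe^{\Lambda/2})<p,
\]
because $\log p<(p-1/p)/2$. Given $c>1$, choose $p$ so that $pe^{\Lambda/2}$ is
slightly less than $c$. By \eqref{cj} and \eqref{lower}, $Z_N$ then has the
last property stated in Theorem~\ref{jones} for all large $N$.

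\end{document}
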